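\documentclass[prl,twocolumn,superscriptaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\W}{\boldsymbol{\mathcal{W}}}
\begin{document}

\title{Exact phase diagram and Wilson lines of the glide-symmetric charge pump at arbitrary lattice depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spin-dependent superlattice with a microwave coupling realises a charge pump with glide symmetry. Its topology has so far been obtained from a tight-binding model, a weak-coupling limit and numerical examples. Here, we determine it in the continuum for all lattice depths and couplings. We prove that the lowest two bands are separated from all others by a full gap, except at two lattice phases and one critical coupling amplitude. This gives the pumped charge of every cycle, and each spin component carries exactly half of it. For the drive with synthetic glide symmetry, the Wilson line along the diagonal of the Brillouin zone has an exactly doubled period if and only if the Chern number is one. The complete band exchange found at vanishing coupling never occurs in this Wilson line at finite coupling. In the fully adiabatic limit, however, an exact exchange is enforced by a parity rule.
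\end{abstract}

\maketitle

{\it Introduction.---} A filled band driven slowly around a cycle transports an integer number of particles, given by a Chern number \cite{thouless,ksv,xiao}. This effect has been observed in optical superlattices \cite{lohse,nakajima} and in many other systems \cite{review}. Nonsymmorphic symmetry adds further structure, because it ties bands together and can multiply the period of Bloch oscillations \cite{zz,holler,cylinder}. Zhang and Zhou \cite{zz} found a glide symmetry in the spin-dependent double-well lattice and solved its static tight-binding model. Chen, Cai and Zhang \cite{ccz} turned this lattice into a pump. They found transitions from Chern number $C=2$ to $C=1$ or $C=0$, and a Wilson line of doubled period when the glide operation depends on time.

These conclusions rest on approximations. The transitions were derived in a tight-binding model and checked numerically for particular depths, and the Wilson line was derived for vanishing coupling. In the continuum, rigorous results are available for one component, either for a rigidly sliding lattice \cite{gontier} or for a superlattice whose gap is assumed to stay open \cite{drouot}. With two coupled components, the gap itself is the difficulty. Scalar oscillation theory no longer applies, bands can overlap, and band edges can lie inside the Brillouin zone (BZ) \cite{ck}. To our knowledge, it has not been established that the pump is insulating at general depths, or how many transitions it has.

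In this work, we answer both questions for the continuum Hamiltonian of Ref.~\cite{ccz} and for a wide class of other lattice shapes. We locate every closing of the gap above the lowest two bands and show that the critical coupling is unique. The pumped charge of an arbitrary cycle follows. We then show that exact period doubling of the Wilson line sets in precisely at the transition. No band truncation or small lattice parameter is used. The proofs are given in the appendices.

{\it Model.---} We take the long lattice spacing to be $d=2\pi$ and measure energy in units of $E_R=h^2/2md^2$. The atoms do not interact, and each is described by
\begin{equation}
H(\varphi,B)=-\partial_x^2+U(x)+V(x+\varphi)\sigma_z+B\sigma_++B^*\sigma_-
\label{H}
\end{equation}
where $\sigma_+=|\!\uparrow\rangle\langle\downarrow\!|$ and $B$ is the microwave coupling. We require only that $U$ and $V$ are smooth, are strictly increasing on $[0,\pi/2]$, and satisfy
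\begin{equation}
\begin{split}
U(x+\pi)&=U(-x)=U(x),\\
V(x+\pi)&=V(-x)=-V(x).
\end{split}
\label{class}
\end{equation}
This includes the model of Ref.~\cite{ccz}, $U=-V_s\cos^2x$ and $V=V_l\sin x$, for all $V_s,V_l>0$. In general we write $V_l=\max V$. For the short lattice $-\partial_x^2+U$ alone, we denote the width of the lowest band by $w$ and the gap above it by $g$.

Write $B=be^{i\theta}$, where $b$ is real and may have either sign. Then $H(\varphi,B)=R_\theta H(\varphi,b)R_\theta^\dag$ with $R_\theta=e^{i\theta\sigma_z/2}$, and $H(\varphi,b)$ commutes with the glide operator
\begin{equation}
(G\psi)(x)=\sigma_x\psi(x+\pi).
\end{equation}
As in Ref.~\cite{zz}, we unfold the BZ by writing the eigenvalue of $G$ as $e^{i\pi K}$, with $K$ defined modulo $2$. The quasi-momentum $k$ contains the two sectors $K=k$ and $K=k+1$. We denote the levels of a sector by $E_1(K)\le E_2(K)\le\cdots$. The operator $\sigma_z$ maps $(K,b)$ to $(K+1,-b)$.

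{\it Topological phase transition.---} The band structure has the following two properties, which are proved in Appendix~\ref{A}.

(i) {\it There is a unique $B_c>0$, depending only on $U$ and $V$, such that the gap}
\begin{equation}
\mathcal{D}=\min_KE_2(K)-\max_KE_1(K)
\end{equation}
{\it vanishes on the critical set}
\begin{equation}
\varphi\in\pi\mathbb{Z},\qquad |B|=B_c,
\label{crit}
\end{equation}
{\it and is strictly positive everywhere else. On this set the second and third bands meet only at $k=0$, in a Dirac cone. The critical coupling obeys}
\begin{equation}
\frac{w}{2}<B_c\le\frac{w}{2}+\frac{V_l^2}{2g}.
\label{bounds}
\end{equation}

(ii) {\it The lowest two bands, $E_1(k)$ and $E_1(k+1)$, touch if and only if $B=0$ or $k$ is at the edge of the BZ.}

Property (i) excludes indirect overlap as well as direct touching, so fermions at two particles per cell form a band insulator even in a very shallow lattice. The number $B_c$ is the only root of $E_e(b)=E_o(b)$, where $E_e$ and $E_o$ are the ground-state energies of two problems on a quarter of the cell, defined in Eq.~(\ref{bc}). It replaces the tight-binding condition that the inter-spin tunnelling equals $J_1+J_2$ \cite{zz,ccz}. The bounds (\ref{bounds}) coincide as $V_l\to0$. Property (ii) shows that there are no band touching points besides those required by symmetry.

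Now fill the lowest two bands and drive $(\varphi,B)$ around any smooth cycle that avoids the set (\ref{crit}). We count the pumped charge $Q$ as positive along the motion of the long lattice for increasing $\varphi$. If $\varphi$ crosses $\pi\mathbb{Z}$ transversally at the times $t_j$, then (Appendix~\ref{B})
\begin{equation}
Q=\sum_j\mathrm{sgn}\,\dot\varphi(t_j)\;\Theta\big(B_c-|B(t_j)|\big)
\label{Q}
\end{equation}
where $\Theta$ is the step function. Any other cycle can be brought to this form by a small deformation, which does not change $Q$. When $\varphi$ advances by $2\pi$ with an arbitrary periodic complex coupling $B(\varphi)$, the Chern number is
\begin{equation}
C=\Theta\big(B_c-|B(0)|\big)+\Theta\big(B_c-|B(\pi)|\big).
\label{C}
\end{equation}
The coupling at all other times is irrelevant, however large it is.

A constant coupling therefore gives exactly one transition, from $C=2$ to $C=0$. The couplings $B_0(1+\cos\varphi)$ and $B_0(1+e^{i\varphi})$ give exactly one transition, from $C=2$ to $C=1$ at $2B_0=B_c$. There are no intermediate or re-entrant phases at any depth. Equation (\ref{Q}) also covers cycles in which the long lattice is only rocked: a small loop around $(\varphi,|B|)=(0,B_c)$ pumps one particle.

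Reference \cite{ccz} observed that the transport of one spin component need not be an integer. It is nevertheless quantized. Let $Q_\sigma$ be the time integral of the current of spin $\sigma$, averaged over the unit cell. In the adiabatic limit,
\begin{equation}
Q_\uparrow=Q_\downarrow=Q/2
\label{half}
\end{equation}
for every cycle, including those in which the glide operation changes with time. In the $C=1$ phase each component thus carries exactly half a particle.

{\it Wilson line.---} A weak force allows $k$ to change together with $\varphi$. Consider the route $k=n\varphi/2\pi$, $0\le\varphi\le2\pi$, where $n=0$ is the temporal direction and $n=1$ is the diagonal of the BZ. Let $\W$ be the Wilson line \cite{wz} of the lowest two bands over this closed route. It describes a drive that is slow compared with $\mathcal{D}$ and fast compared with the splitting of the two bands. The period is doubled when $\W^2$ is proportional to the identity but $\W$ is not. For a $2\times2$ unitary matrix this is equivalent to $\tr\W=0$. The following results are derived in Appendix~\ref{Cc}.

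Let $\Phi_0$ and $\Phi_1$ be the normalised periodic parts of the ground states of $H(\varphi,b)$ in the sectors $k$ and $k+1$. In the basis $R_\theta\Phi_j$, the off-diagonal Berry connection along the route is exactly
\begin{equation}
\mathcal{A}_{01}=-\frac{\mu}{2}\frac{d\theta}{d\varphi},\qquad \mu=\langle\Phi_0|\sigma_z|\Phi_1\rangle,
\label{conn}
\end{equation}
and $|\mu|<1$ whenever $B\ne0$.

{\it Case 1:} $B(\varphi)$ is real. We can take $\theta=0$, so the glide sectors do not mix. At every coupling the two bands are exchanged on the diagonal and are not exchanged in the temporal direction. This is the mechanism found in Ref.~\cite{zz} for Bloch oscillations.

{\it Case 2:} $B(\varphi)=B_0(1+e^{i\varphi})$ with $B_0>0$, the drive with synthetic glide symmetry. Here $b=2B_0\cos(\varphi/2)$ and $\theta=\varphi/2$. On the diagonal, the amplitude to remain in the initial band satisfies
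\begin{equation}
|W_{11}|\ge\cos\Big(\frac14\int_0^{2\pi}|\mu|\,d\varphi\Big)>0.
\label{noflip}
\end{equation}
The complete exchange obtained in Ref.~\cite{ccz} is therefore attained only as $B_0\to0$. The eigenvalues of $\W$ on the diagonal are
\begin{equation}
\begin{array}{ll}
e^{\pm i\beta}\ \text{ with }\cos\beta\ne0,\quad&2B_0<B_c,\\[2pt]
+1\text{ and }-1,&2B_0>B_c.
\end{array}
\label{spec}
\end{equation}
Hence {\it the period is exactly doubled if and only if $C=1$.} In the $C=2$ phase, the population of the initial band after $\ell$ cycles is $\cos^2\ell\beta$. Since $\cos\beta\to0$ as $B_0\to0$, this is a slow drift away from the weak-coupling pattern of Ref.~\cite{ccz}. In the $C=1$ phase $\W^2=1$, and the same holds in the temporal direction. Here the eigenvalues are pinned by inversion symmetry, through the mechanism of Ref.~\cite{adb}, and the required parities follow from the proof of (i).

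A complete exchange can still be obtained at finite coupling by driving more slowly. Consider any smooth closed route that avoids the set (\ref{crit}), on which $k$ increases by an integer $n$ and $B=be^{i\theta}$ with smooth real $b$ and $\theta$. Suppose that $b\cos\pi k$ has finitely many zeros and is nonzero initially. Then $\theta$ increases by $\nu\pi$ for some integer $\nu$. As the duration of the cycle tends to infinity, the probability of ending in the other of the two bands tends to
\begin{equation}
P_{1\to2}=\tfrac12\big[1-(-1)^{n+\nu}\big].
\label{parity}
\end{equation}
Case 2 has $\nu=1$. An atom at $k=0$ thus follows an exact M\"obius strip with no applied force, on both sides of the transition. On the diagonal it returns after a single cycle, so the roles of the two routes are opposite to those in the weak-coupling Wilson line.

{\it Conclusion and discussion.---} We have determined the phase diagram of the lowest two bands of the glide-symmetric pump directly in the continuum. One critical coupling fixes the pumped charge of every cycle, the half-integer transport of each spin component and the onset of exact period doubling. The proofs use only the symmetry and monotonicity of the potentials, so these effects need neither a deep nor a sinusoidal lattice. We have not obtained $B_c$ in closed form, and the bounds (\ref{bounds}) are close only for a weak long lattice. Interactions, and the gaps between higher bands, are not treated here.

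\onecolumngrid
\appendix

\section{Band structure of the continuum model}
\label{A}

We take $B=b$ real and shift $x\to x-\varphi$, so that the short lattice becomes $U_\varphi(x)=U(x-\varphi)$. In terms of $u=(\psi_\uparrow+\psi_\downarrow)/\sqrt2$ and $v=(\psi_\downarrow-\psi_\uparrow)/\sqrt2$, the eigenvalue equation in sector $K$ is
\begin{equation}
-u''+(U_\varphi+b-E)u=Vv,\qquad -v''+(U_\varphi-b-E)v=Vu,\qquad \psi(x+\pi)=e^{i\pi K}Z\psi(x),
\label{uv}
\end{equation}
where $\psi=(u,v)$ and $Z=\mathrm{diag}(1,-1)$. By Eq.~(\ref{class}), $V(\pi-x)=V(x)$ and $V>0$ on $(0,\pi)$.

We use two standard consequences of the maximum principle \cite{pw}. Let $L$ be $-\partial_x^2$ plus a smooth real symmetric $2\times2$ potential on an interval, with an off-diagonal entry that is negative in the interior.

(P1) If each component has a Dirichlet or Neumann condition at each end, the ground state of $L$ is simple. Both components can be taken positive, except at their Dirichlet ends, where the inward slope is positive.

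(P2) Let $E$ lie below the Dirichlet ground-state energy. If $(L-E)\psi\ge0$ componentwise, $\psi\ge0$ at both ends and $\psi\not\equiv0$, then both components are positive in the interior. A component that vanishes at an end has positive inward slope there.

In (P1), nonnegativity follows because taking the modulus of each component does not raise the energy. In (P2), it follows by testing the inequality with the negative part of $\psi$. Each component $y\ge0$ then obeys $y''\le\mathrm{const}\cdot y$, so it cannot vanish together with its slope unless $y\equiv0$. In that case the coupling forces the other component to vanish too.

\subsection{The gap can close only at the centre of the BZ}
\label{A1}

Let $E_D$ be the Dirichlet ground-state energy on $[0,\pi]$. The Dirichlet ground state is a trial function in every sector, so $E_1(K)\le E_D$. Equality would make it an eigenfunction of the sector, with $u'(\pi)/u'(0)=e^{i\pi K}=-v'(\pi)/v'(0)$. Both ratios of slopes are negative by (P1). Hence $E_1(K)<E_D$ for all $K$.

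For $E<E_D$ we count levels with the Dirichlet-to-Neumann map, in the manner of Ref.~\cite{friedlander}. The differential equations (\ref{uv}) have a unique solution with $\psi(0)=\xi$ and $\psi(\pi)=\eta$. Its slopes are
\begin{equation}
\psi'(0)=-D_0\xi+\Gamma\eta,\qquad\psi'(\pi)=D_\pi\eta-\Gamma^T\xi,
\end{equation}
where $D_0$ and $D_\pi$ are real symmetric by Green's identity, and all $\Gamma_{ij}>0$ by (P2). For $\eta=e^{i\pi K}Z\xi$, the quadratic form of $H-E$ on this solution equals $[\psi^\dag\psi']_0^\pi=\xi^\dag\Lambda(K)\xi$, with
\begin{equation}
\Lambda(K)=\begin{pmatrix}D_{11}-2\Gamma_{11}\cos\pi K&D_{12}+\Gamma_{12}e^{i\pi K}-\Gamma_{21}e^{-i\pi K}\\ D_{12}+\Gamma_{12}e^{-i\pi K}-\Gamma_{21}e^{i\pi K}&D_{22}+2\Gamma_{22}\cos\pi K\end{pmatrix},\qquad D=D_0+ZD_\pi Z.
\end{equation}
Every trial function of the sector is the sum of such a solution and a function vanishing at both ends. The form has no cross term between the two and is positive on the second. Therefore the number of levels below $E$ (at $E$) equals the number of negative (zero) eigenvalues of $\Lambda(K)$. The essential facts are
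\begin{equation}
\tau=\Gamma_{22}\Lambda_{11}+\Gamma_{11}\Lambda_{22}\ \text{ is independent of }K,\qquad \mathrm{Im}\,\Lambda_{12}=(\Gamma_{12}+\Gamma_{21})\sin\pi K.
\label{tau}
\end{equation}

Suppose that $E_2(K)\le E_1(K')$ for some $K,K'$, and choose $E=E_1(K')$. Then $\Lambda(K)$ is negative semidefinite and $\Lambda(K')$ is positive semidefinite, so $\tau=0$. All their diagonal entries must vanish, and hence $\Lambda(K)=\Lambda(K')=0$. This requires $\sin\pi K=0$ and $\cos\pi K=\cos\pi K'$. We conclude that $\mathcal{D}\ge0$, with equality if and only if the ground state of sector $K=0$ or $K=1$ is degenerate. Since $(K=1,b)$ is equivalent to $(K=0,-b)$, it remains to study $K=0$ for both signs of $b$.

In this sector $\psi_\downarrow(x)=\psi_\uparrow(x+\pi)$, and the energy is
\begin{equation}
\int_0^{2\pi}\Big\{|\psi_\uparrow'|^2+(U_\varphi+V)|\psi_\uparrow|^2+b\,\psi_\uparrow^*(x)\psi_\uparrow(x+\pi)\Big\}dx
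\end{equation}
on $2\pi$-periodic functions. For $b\le0$, the modulus of a real minimiser is again a minimiser, and it has no zeros by the argument given for (P1). Two real minimisers thus cannot be orthogonal. So for $b\le0$ the ground state is simple and $\psi_\uparrow>0$. In this subsection we have used no property of $U$ other than its period.

\subsection{The gap is open at asymmetric lattice phases}

Let $\varphi\notin(\pi/2)\mathbb{Z}$. Since Eq.~(\ref{uv}) depends on $\varphi$ only modulo $\pi$, we take $0<|\varphi|<\pi/2$. Suppose that $\Lambda(0)=0$. Then the solution with $\xi=\eta=(1,0)$ is an eigenfunction, so $v'(0)+v'(\pi)=0$. It is positive on $(0,\pi)$ by (P2). We compare it with its mirror image, as in the moving-plane method \cite{gnn}. The difference $\zeta(x)=\psi(x)-\psi(\pi-x)$ vanishes at $0$ and $\pi/2$, and
\begin{equation}
(H-E)\zeta=\big[U(x+\varphi)-U(x-\varphi)\big]\psi(\pi-x).
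\end{equation}
The function $U$ increases strictly with the distance from $\pi\mathbb{Z}$. For $x,\varphi\in(0,\pi/2)$, both $x+\varphi$ and $\pi-x-\varphi$ exceed $|x-\varphi|$. The bracket, which is odd in $\varphi$, therefore has the sign of $\varphi$ throughout $(0,\pi/2)$. The Dirichlet energy of $[0,\pi/2]$ is at least $E_D$, so (P2) applies to $\zeta\,\mathrm{sgn}\,\varphi$. Its second component gives $v'(0)+v'(\pi)\ne0$, a contradiction. Hence $\mathcal{D}>0$ for every $b$.

\subsection{There is at most one crossing at a symmetric lattice phase}

Let $\varphi\in(\pi/2)\mathbb{Z}$. The sector $K=0$ splits into states that are even or odd under $x\to\pi-x$. On $[0,\pi/2]$ they obey
\begin{equation}
\begin{array}{lll}
\text{even:}\quad&u'(0)=v(0)=0,\quad&u'(\pi/2)=v'(\pi/2)=0,\\
\text{odd:}&u(0)=v'(0)=0,&u(\pi/2)=v(\pi/2)=0.
\end{array}
\label{bc}
\end{equation}
By (P1), these problems have simple positive ground states $\psi_e$ and $\psi_o$, with energies $E_e(b)$ and $E_o(b)$ analytic in $b$. The sector is degenerate exactly when $E_e=E_o$. For $b\le0$ its ground state has $\psi_\uparrow>0$ and is thus even, so $E_e<E_o$.

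We now prove that
\begin{equation}
E_e(b)=E_o(b)\quad\Longrightarrow\quad\frac{d}{db}(E_e-E_o)>0.
\label{slope}
\end{equation}
The Hellmann--Feynman formula gives $dE/db=(\|u\|^2-\|v\|^2)/(\|u\|^2+\|v\|^2)$, so we must show that $\|u_e\|/\|v_e\|>\|u_o\|/\|v_o\|$ at a crossing, where $b>0$. For either state, Eq.~(\ref{uv}) gives an equation for the ratio $r=u/v$ in which $U_\varphi$ does not appear:
\begin{equation}
(v^2r')'=v^2f(x,r),\qquad f(x,r)=2br-V(x)(1-r^2).
\label{ratio}
\end{equation}
For $r>0$ the function $f$ is strictly increasing in $r$. For $0<r<1$ it is strictly decreasing in $x\in[0,\pi/2]$.

{\it Step 1: $r_o$ is nondecreasing.} Both components of $\psi_o$ are odd about $\pi/2$ and have nonzero slope there. So $r_o$ is smooth on $[0,\pi/2]$, with $r_o(0)=0$ and $r_o'(\pi/2)=0$. The flux $F=v_o^2r_o'$ has $F(0)>0$ and $F(\pi/2)=0$. If the maximum of $r_o$ were at least $1$, we would have $F=0$ and $f>0$ at that point. Then $F<0$ just to its left, which contradicts maximality. Thus $r_o<1$.

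Suppose that $F<0$ somewhere, and take a maximal interval on which this holds. The flux vanishes at both ends, so $F'$ is negative at some point and positive at a later one. But $r_o$ decreases on this interval, so $f(x,r_o(x))$ decreases. This contradicts Eq.~(\ref{ratio}).

{\it Step 2: $\rho=v_e/v_o$ is increasing.} Define
\begin{equation}
j_u=u_e'u_o-u_eu_o',\qquad j_v=v_e'v_o-v_ev_o',\qquad\Delta=u_ev_o-u_ov_e.
\end{equation}
Because the energies are equal, $j_u'=V\Delta=-j_v'$. Hence $J=j_u+j_v$ is constant, and its value at $\pi/2$ shows that $J>0$. By (P1), $j_v$ is positive at both ends. Suppose that it has an interior minimum with $j_v\le0$. At that point $\Delta=0$ and $j_u>0$, so
\begin{equation}
\frac{\Delta'}{u_ev_e}=\Big(\frac{v_o}{v_e}-\frac{u_o}{u_e}\Big)'=\frac{j_u}{u_e^2}-\frac{j_v}{v_e^2}>0.
\end{equation}
Then $j_v''=-V\Delta'<0$, which is impossible at a minimum. Hence $\rho'=j_v/v_o^2>0$.

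{\it Step 3: $r_e\ge r_o$.} The difference $\delta=r_e-r_o$ tends to $+\infty$ as $x\to0$, and $\delta'(\pi/2)=0$. Writing $v_e^2\delta'=v_e^2r_e'-\rho^2F$ and using Eq.~(\ref{ratio}), we find
\begin{equation}
(v_e^2\delta')'=v_e^2\big[f(x,r_e)-f(x,r_o)\big]-2\rho\rho'F.
\end{equation}
By Steps 1 and 2, the right-hand side is negative wherever $\delta<0$. At a negative minimum in $(0,\pi/2]$ we would have $\delta'=0$, and therefore $\delta'>0$ just to its left. This is a contradiction, so $\delta\ge0$.

Chebyshev's integral inequality states that two nondecreasing functions have nonnegative covariance. Applying Step 3, and then this inequality to $r_o^2$ and $\rho^2$ with weight $v_o^2$, gives
\begin{equation}
\|u_e\|^2=\int r_e^2v_e^2>\int r_o^2\rho^2v_o^2\ge\frac{\int r_o^2v_o^2\int\rho^2v_o^2}{\int v_o^2}=\frac{\|u_o\|^2\|v_e\|^2}{\|v_o\|^2}.
\end{equation}
This proves Eq.~(\ref{slope}). The function $E_e-E_o$ therefore has at most one zero and stays positive beyond it.

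\subsection{Existence and size of the critical coupling}
\label{A4}

Let $\lambda_{XY}$ and $h_{XY}\ge0$ be the ground-state energy and wave function of $-\partial_x^2+U_\varphi$ on $[0,\pi/2]$, with condition $X$ at $0$ and $Y$ at $\pi/2$. Here $N$ stands for Neumann and $D$ for Dirichlet. Trial states with $u=0$ give $E_e\le\lambda_{DN}-b$ and $E_o\le\lambda_{ND}-b$. Since $|\int Vuv|\le V_l\|u\|\|v\|$, the energies $E_e$ and $E_o$ are bounded below by the lowest eigenvalues of
\begin{equation}
\begin{pmatrix}\lambda_{NN}+b&-V_l\\-V_l&\lambda_{DN}-b\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}\lambda_{DD}+b&-V_l\\-V_l&\lambda_{ND}-b\end{pmatrix}
\label{mat}
\end{equation}
respectively. Thus $E_e-E_o\to\lambda_{DN}-\lambda_{ND}$ as $b\to\infty$.

Take $\varphi=0$, and write $h=h_{ND}$ and $y=h_{DN}$. The function $h''=(U-\lambda_{ND})h$ changes sign at most once, from negative to positive. Since $h'(0)=0$ and $h'(\pi/2)<0$, we have $h'\le0$. The derivative $y'$ satisfies the same boundary conditions as $h$, together with $(-\partial_x^2+U-\lambda_{DN})y'=-U'y$. Multiplying by $h$ and integrating by parts gives
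\begin{equation}
(\lambda_{DN}-\lambda_{ND})\int(-h')y=\int U'yh>0.
\end{equation}
The two lowest antiperiodic levels of the short lattice are therefore ordered as $\lambda_{ND}<\lambda_{DN}$, so $w=\lambda_{ND}-\lambda_{NN}$ and $g=\lambda_{DN}-\lambda_{ND}>0$. Hence $E_e-E_o\to g$, and there is exactly one crossing, which defines $B_c>0$. For $\varphi=\pi/2$ the potential on $[0,\pi/2]$ is reflected, the limit is $-g$, and there is no crossing. This establishes the critical set (\ref{crit}).

At the crossing, consider first-order perturbations on the span of $\psi_e$ and $\psi_o$, with integrals over $[0,\pi]$. A change of $b$ is diagonal, with distinct entries by Eq.~(\ref{slope}). Changes of $\varphi$ and $K$ are off-diagonal by parity, with the elements $-2\int_0^{\pi/2}U'\psi_e\cdot\psi_o\ne0$ and $-2i\int_0^\pi\psi_e\cdot\psi_o'=i\pi J\ne0$ respectively. One is real and the other imaginary. The three parameters thus couple to three independent Pauli matrices, and the crossing is conical.

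For the bounds, set $\varphi=0$, $b=B_c$ and $E=E_e=E_o$. Since $E\le\lambda_{ND}-b$, the first matrix in Eq.~(\ref{mat}) minus $(\lambda_{ND}-b)$ cannot be positive definite. Its diagonal entries are $2b-w$ and $g>0$, so $(2b-w)g\le V_l^2$. This is the upper bound in Eq.~(\ref{bounds}).

For the lower bound, write $\psi_o=h\chi$, where $\chi=(\chi_u,\chi_v)$ is smooth and even about $\pi/2$. It satisfies
\begin{equation}
(h^2\chi')'=h^2(X+\lambda_{ND}-E)\chi,\qquad X=\begin{pmatrix}b&-V\\-V&-b\end{pmatrix}.
\label{chi}
\end{equation}
The second component reads $(h^2\chi_v')'=hv_o(\lambda_{ND}-b-E-Vr_o)$. The last factor is decreasing by Step 1, and $h^2\chi_v'$ vanishes at both ends, so $\chi_v'\ge0$. Then $\chi_u=r_o\chi_v$ is also nondecreasing, and $\chi\cdot\chi'\ge0$. With $h_0=h_{NN}$, the ratio $h_0/h$ is increasing, because $h_0'h-h_0h'$ vanishes at $0$ and has derivative $wh_0h\ge0$. Using Eq.~(\ref{chi}) and the vanishing of $\chi\cdot\chi'$ at both ends, the energy form of $h_0\chi$ is
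\begin{equation}
\lambda_{NN}\|h_0\chi\|^2+\int h_0^2\big(|\chi'|^2+\chi\cdot X\chi\big)=(E-w)\|h_0\chi\|^2-\int\Big(\frac{h_0^2}{h^2}\Big)'h^2\,\chi\cdot\chi'\le(E-w)\|h_0\chi\|^2.
\end{equation}
Exchanging the two components of $h_0\chi$ gives a trial state for the even problem and raises the mean energy by less than $2b$. Hence $E<E-w+2b$, which completes the proof of (i).

\subsection{The touching points of the lowest two bands}

If $b=0$, the sectors $k$ and $k+1$ are related by $\sigma_z$. If $k=1/2$, they are related by complex conjugation. In both cases the bands touch.

Conversely, suppose that $E=E_1(k)=E_1(k+1)$ with $b\ne0$ and $\cos\pi k\ne0$. We may take $b<0$, and we return to the basis $(\psi_\uparrow,\psi_\downarrow)$, in which (P1) and (P2) then hold on every interval. Let $T(x',x)$ be the $4\times4$ transfer matrix of $(\psi,\psi')$ at energy $E$, and let $\Sigma=\mathrm{diag}(\sigma_x,\sigma_x)$. The glide operator acts on solutions as the real symplectic matrix $M=\Sigma T(\pi,0)$, which has the eigenvalues $\pm e^{i\pi k}$ and their conjugates. For $k\notin\mathbb{Z}$ these four numbers are distinct. For $k\in\mathbb{Z}$ they are $\pm1$, and each has even multiplicity because $M$ is symplectic. In either case $\tr M=0$.

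Now vary the coupling over $b'\in[b,0]$ at fixed $E$. At $b'=0$ the transfer matrix conserves spin, so $\tr M=0$ there too. Differentiating, and using $T(x,0)\Sigma=\Sigma T(x+\pi,\pi)$, gives
\begin{equation}
\frac{d}{db'}\tr M=\int_0^\pi\tr\Big[\Sigma T(\pi,x)\begin{pmatrix}0&0\\\sigma_x&0\end{pmatrix}T(x,0)\Big]dx=\int_0^\pi\tr S(x)\,dx,
\label{trM}
\end{equation}
where $S(x)$ is the block of $T(x+\pi,x)$ that maps $\psi'(x)$ to $\psi(x+\pi)$ when $\psi(x)=0$.

By the variational principle, $E$ is at most the Dirichlet energy of $[x,x+\pi]$ at coupling $b$. That energy increases strictly with $b'<0$, because its ground state has $\langle\sigma_x\rangle>0$ by (P1). For $b<b'<0$, property (P2) therefore shows that all entries of $S^{-1}$ are positive. Moreover $\det S>0$. Indeed, the corresponding determinant is positive for a short interval, and it cannot vanish as the length grows to $\pi$, since $E$ is never a Dirichlet level. Hence $\tr S=\det S\;\tr S^{-1}>0$. By Eq.~(\ref{trM}), $\tr M$ cannot vanish at both $b$ and $0$. This contradiction proves (ii).

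\section{The pumped charge and its spin components}
\label{B}

The pumped charge of a band insulator is the winding number of its polarisation $p\in\mathbb{R}/\mathbb{Z}$, the total Zak phase of the filled bands divided by $2\pi$ \cite{thouless,ksv}. We work in the original frame of Eq.~(\ref{H}). By (i), $p$ is continuous outside the critical set. Uniform spin rotations do not change it. The rotation $R_\theta$ shows that $p$ depends on $B$ only through $|B|$, and $\sigma_x$ shows that it has period $\pi$ in $\varphi$. Thus $p$ is defined on the half-cylinder $(\varphi\bmod\pi,\ |B|\ge0)$ with the single point $(0,B_c)$ removed. Every closed curve there is homologous to an integer combination of the circle $B=0$ and a circle at large $|B|$.

On the first circle, we scale $U$ continuously to zero, a deformation also used in Ref.~\cite{nakajima}. The gap stays open by Appendix~\ref{A1}. At the end each spin component fills one band of a rigidly sliding lattice, so two particles are pumped when $\varphi$ advances by $2\pi$. The winding of $p$ over the period $\pi$ is therefore $1$.

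On the second circle, we take $|B|>w/2+V_l^2/2g$ and scale $V$ to zero. The gap stays open by Eq.~(\ref{bounds}), and at $V=0$ it equals $\min(g,2|B|-w)>0$. The final Hamiltonian does not depend on $\varphi$, so the winding is $0$.

The signed number of intersections with the segment $\{\varphi=0,\ |B|<B_c\}$ also takes the values $1$ and $0$ on these circles. It therefore equals the winding of $p$ on every closed curve, which is Eq.~(\ref{Q}).

For Eq.~(\ref{half}), let $P$ project on the filled bands at quasi-momentum $k$. For a smoothly started drive, adiabatic transport is determined by the density matrix to first order in the driving rate \cite{thouless,xiao}. This is $P+P_1$, where $P_1$ connects only filled and empty states and solves $[H,P_1]=i\dot P$. The cell-averaged difference of the two spin currents is the BZ integral of $\tr[j_z(P+P_1)]$, with $j_z\propto\sigma_z(-i\partial_x+k)$.

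At a given instant, make $B$ real by a constant rotation about $z$, which leaves $j_z$ unchanged. Then
\begin{equation}
\dot H=\dot\varphi\,V'(x+\varphi)\sigma_z+\alpha_x\sigma_x+\alpha_y\sigma_y
\end{equation}
with real $\alpha_x$ and $\alpha_y$, and $P_1$ is linear in these three terms. The projector $P$ and the contributions of the first two terms commute with $G$. They carry no spin current, because $j_z$ anticommutes with $G$. The last term is odd under complex conjugation, which sends $k\to-k$ and preserves $H$. Its contribution to $i\dot P$, and hence to $P_1$, is even. Since $j_z$ is odd, the contributions of $k$ and $-k$ cancel. The two spin currents are thus equal at every instant, which proves Eq.~(\ref{half}).

\section{The Wilson line at finite coupling}
\label{Cc}

\subsection{Mixing of the glide sectors}

The periodic parts of the Bloch functions are eigenstates of $H_k=e^{-ikx}He^{ikx}$. Off the critical set, $E_1(K)$ is simple in its sector, so $\Phi_0$ and $\Phi_1$ can be chosen smoothly along a route. They obey $G\Phi_j=(-1)^j\Phi_j$, a condition independent of $k$, $\varphi$ and $b$. Hence $\langle\Phi_0|d\Phi_1\rangle=0$, and only the derivative of $R_\theta$ contributes to $\mathcal{A}_{01}=i\langle R_\theta\Phi_0|\,d/d\varphi\,|R_\theta\Phi_1\rangle$. This gives Eq.~(\ref{conn}).

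If $|\mu|=1$, then $\Phi_0\propto\sigma_z\Phi_1$ is an eigenstate for both $b$ and $-b$. For $b\ne0$ it is then an eigenstate of $\sigma_x$, so $u$ or $v$ vanishes identically. Equation (\ref{uv}) forces the other to vanish as well. Thus $|\mu|<1$.

At the end of a closed route, $k$ has increased by $n$, $\theta$ has increased by $\nu\pi$, and $b$ has been multiplied by $(-1)^\nu$. We have $R_{\theta+\nu\pi}=R_\theta(i\sigma_z)^\nu$, and $\sigma_z$ maps $(K,-b)$ to $(K+1,b)$. Therefore, as Bloch states and up to a phase,
\begin{equation}
(\text{final state of sector }j)=(\text{initial state of sector }j+n+\nu\bmod2).
\label{labels}
\end{equation}
Case 1 follows by setting $\nu=0$ and $\mathcal{A}_{01}=0$.

On the diagonal in Case 2 we have $n+\nu=2$, so remaining in the initial band means remaining in the initial sector. Under parallel transport the amplitudes in the two sectors obey $dc/d\varphi=i\boldsymbol{\mathcal{A}}c$. Write their moduli as $\cos\gamma$ and $\sin\gamma$, with $\gamma(0)=0$. The diagonal entries of $\boldsymbol{\mathcal{A}}$ change only the phases, so $|d\gamma/d\varphi|\le|\mathcal{A}_{01}|=|\mu|/4$ almost everywhere. Integration gives $\gamma(2\pi)\le\frac14\int_0^{2\pi}|\mu|\,d\varphi<\pi/2$, which is Eq.~(\ref{noflip}).

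\subsection{Eigenvalues of the Wilson line}

We factorise $\W$ by inversion symmetry, following Ref.~\cite{adb}. In Case 2, let $P(\varphi)$ be the two-band projector on the route $k=n\varphi/2\pi$, and let $\mathcal{U}(\varphi',\varphi)$ be the parallel transport along it. Define $(I\psi)(x)=\sigma_x\psi(-x)$ and $Y=e^{inx}$. Because $B(-\varphi)=B(\varphi)^*$,
\begin{equation}
IP(\varphi)I=P(-\varphi),\qquad P(\varphi+2\pi)=Y^{-1}P(\varphi)Y,\qquad IYI=Y^{-1}.
\end{equation}
It follows that $\mathcal{U}(2\pi,\pi)=Y^{-1}I\,\mathcal{U}(0,\pi)IY$, and so
\begin{equation}
\W=Y\mathcal{U}(2\pi,0)=I\tilde I,\qquad\tilde I=\mathcal{U}(0,\pi)\,IY\,\mathcal{U}(\pi,0).
\end{equation}
Both factors are Hermitian involutions on the range of $P(0)$. Since $B(\pi)=0$, the operator $\sigma_z$ preserves the range of $P(\pi)$. It anticommutes with $IY$, and hence $\tr\tilde I=0$.

It remains to find $I$ at $k=\varphi=0$, where $b=2B_0>0$. The product $IG$ is the reflection $x\to\pi-x$ used in Eq.~(\ref{bc}). The ground state of $K=1$ is the image under $\sigma_z$ of the ground state of $K=0$ at coupling $-b$. It is therefore even, with $G=-1$ and $I=-1$. The ground state of $K=0$ has $G=1$. By Appendix~\ref{A4}, it is even for $b<B_c$ and odd for $b>B_c$.

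For $2B_0>B_c$ we thus have $I=-1$ on both bands. Then $\W=-\tilde I$ has eigenvalues $+1$ and $-1$, for any $n$. For $2B_0<B_c$ we have
\begin{equation}
I=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\tilde I=\begin{pmatrix}\cos\beta&z\\z^*&-\cos\beta\end{pmatrix},\qquad\W=\begin{pmatrix}\cos\beta&z\\-z^*&\cos\beta\end{pmatrix},\qquad|z|=\sin\beta,
\end{equation}
for some $\beta\in[0,\pi]$. The eigenvalues of $\W$ are $e^{\pm i\beta}$, and the diagonal entries of $\W^\ell$ are $\cos\ell\beta$. On the diagonal of the BZ, Eq.~(\ref{noflip}) gives $\cos\beta\ne0$, which proves Eq.~(\ref{spec}). As $B_0\to0$ the gap stays open, so $\W$ tends to the traceless weak-coupling matrix of Ref.~\cite{ccz} and $\cos\beta\to0$.

\subsection{The fully adiabatic limit}

Parametrise the route by $s\in[0,1]$, and let $\Pi(s)$ project on $R_\theta\Phi_j$, where $j$ is the initially occupied sector. This projector is smooth and commutes with the instantaneous Hamiltonian. By (i) and (ii), it belongs to an isolated simple level except at the finitely many zeros of $b\cos\pi k$.

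We treat these crossings in the usual way \cite{kato}. The population $\langle\Pi\rangle$ has $s$-derivative $\langle d\Pi/ds\rangle$, which is bounded independently of the duration of the cycle. Intervals of length $\epsilon$ around the zeros therefore change it by $O(\epsilon)$. On the remaining intervals its change tends to zero, by the adiabatic theorem for an isolated level. Letting first the duration tend to infinity and then $\epsilon\to0$, we find that the atom stays in sector $j$. Equation (\ref{labels}) then gives Eq.~(\ref{parity}).

\end{document}
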